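\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\setlist[enumerate]{label=\upshape(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}

\title[Wiener-Type Theorems of All Orders]{Wiener-Type Theorems of All Orders for the Laplace Transform.\\ Without Moment Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hinrichs and Polzer recovered the first inverse moment of a probability measure at the bottom of its support from averaged quotients of the Laplace transform, assuming that this moment is finite and that the bottom carries an atom. We answer their question by removing the first assumption. Without the second one, we show that the lower limit of their expression is exactly half the moment, and that no continuous formula gives the moment as a true limit for all measures. In the presence of an atom, we extend their theorems to all orders, with no moment assumption and with exact rates. We apply the results to rank-one perturbations and to renewal processes.
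\end{abstract}

\maketitle

\section{Introduction}

Wiener's lemma detects the atoms of a finite measure through a long time average of its Fourier transform. In ground state problems, the natural object is the Laplace transform instead. If $\mu$ is the spectral measure of a lower bounded Hamiltonian $H$ in a state $\psi$, then $Z_t=\langle\psi,e^{-tH}\psi\rangle$ is often accessible through a Feynman--Kac formula, and one would like to read off from it how $\mu$ behaves near $E=\inf\supp\mu$. As $E$ is rarely known, the formulas should only involve quotients of $Z$ that do not change when $\mu$ is translated.

Two such formulas are the main results of Hinrichs and Polzer \cite{HP}. The first gives the atom $\mu(\{E\})$ as the limit of the averages of $Z_sZ_{t-s}/Z_t$ over $s\in[0,t]$. The second gives $\int_{(E,\infty)}(x-E)^{-1}\mu(\dd x)$ as the limit of a second order expression $Q_t$, provided that the atom is positive and the integral is finite. The finiteness assumption means that one cannot use a bound on $Q_t$ to prove that the integral converges. Whether this assumption can be dropped is left open after \cite[Thm.~2.3]{HP}, and \cite[\S3]{HP} suggests that there should be analogues of higher order. The methods of \cite{HP} have since been applied to polaron models \cite{Pol,SO}, but to our knowledge both points have remained open, as has the behavior of $Q_t$ in the absence of an atom.

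We settle these three points in Section~\ref{sec:main}. For every $\mu$, the inverse moment is infinite if and only if $Q_t\to\infty$. If it is finite and there is no atom, the formula of \cite{HP} is always false, and the moment equals $2\liminf Q_t$. If there is an atom, we find the asymptotics of the analogous expression of every order, whichever inverse moments are finite and with no regularity assumption on $\mu$. We also express the inverse moments of all positive orders of an arbitrary measure as lower limits, and prove that limits are not available in this generality. Section~\ref{sec:pert} deduces that the long time limit commutes with rank-one perturbation theory to all orders, and Section~\ref{sec:renewal} restates the second order result for renewal processes.

\section{Wiener-Type Theorems of All Orders}\label{sec:main}

Throughout, $\mu$ is a Borel probability measure on $\R$ with $E\coloneqq\inf\supp\mu>-\infty$. For $t,\gamma\ge0$ we put
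\[
Z_t\coloneqq\int e^{-tx}\,\mu(\dd x),\qquad \rho\coloneqq\mu(\{E\}),\qquad I_\gamma\coloneqq\int_{(E,\infty)}\frac{\mu(\dd x)}{(x-E)^\gamma}\in[0,\infty].
\]
Note that $I_0\le1$, and that finiteness of $I_\gamma$ passes to all smaller exponents. With $*$ denoting convolution on $[0,\infty)$, let $M_0\coloneqq1$ and
\[
M_k(t)\coloneqq k!\,\frac{Z^{*(k+1)}_t}{Z_t}=k!\int_{0<t_1<\dots<t_k<t}\frac{Z_{t_1}Z_{t_2-t_1}\cdots Z_{t-t_k}}{Z_t}\,\dd t_1\cdots\dd t_k .
\]
The associated cumulants $K_n(t)$ are defined by the identity of formal power series
\[
\sum_{n\ge1}K_n(t)\frac{\beta^n}{n!}=\log\sum_{k\ge0}M_k(t)\frac{\beta^k}{k!},
\]
so that $K_1=M_1$ and $K_2=M_2-M_1^2$. Finally, let
\[
Q_t\coloneqq\frac{K_2(t)}{2K_1(t)}.
\]
The quantities $\rho$, $I_\gamma$, $M_k$, $K_n$ and $Q_t$ are invariant under translations of $\mu$. In this notation, the averaging formulas of \cite[Thms.~2.1 and 2.3]{HP} read
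\begin{equation}\label{eq:HP}
\lim_{t\to\infty}\frac{K_1(t)}t=\rho,\qquad\qquad \lim_{t\to\infty}Q_t=I_1\quad\text{if $\rho>0$ and $I_1<\infty$.}
\end{equation}
Our first result describes $Q_t$ for every measure.

\begin{thm}\label{thm:second}\leavevmode
\begin{enumerate}
\item If $\rho>0$ or $I_1=\infty$, then $\lim_{t\to\infty}Q_t=I_1$ in $[0,\infty]$.
\item If $\rho=0$ and $I_1<\infty$, then $\liminf_{t\to\infty}Q_t=I_1/2$. In this case $Q_t$ converges if and only if
\begin{equation}\label{eq:subexp}
\lim_{t\to\infty}K_1(t)=2I_1 .
\end{equation}
\end{enumerate}
In particular, $I_1<\infty$ if and only if $Q_t$ is bounded along some sequence $t\to\infty$.
\end{thm}

\begin{rem}
Condition \eqref{eq:subexp} says that $t\mapsto e^{Et}Z_t/I_1$ is a subexponential probability density. By dominated convergence, it holds if $e^{-Et/2}Z_{t/2}/Z_t$ is bounded. For instance, $\mu(\dd x)=xe^{-x}\one_{\{x>0\}}\dd x$ has $Z_t=(1+t)^{-2}$ and $I_1=1$, while $Q_t\to1/2$. Theorem~\ref{thm:nolimit} shows that \eqref{eq:subexp} can fail.
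\end{rem}

We turn to higher orders. For $\rho>0$, consider the formal power series
\[
h(\lambda)\coloneqq\rho-\sum_{j\ge1:\ I_j<\infty}I_j(-\lambda)^j .
\]
Let $F$ be the unique formal power series with $F(0)=0$ and $F(\beta)=\beta h(F(\beta))$, and define $c_n,d_n$ by
\[
F(\beta)=\sum_{n\ge1}c_n\frac{\beta^n}{n!},\qquad \log\frac{F'(\beta)}{\rho}=\sum_{n\ge1}d_n\frac{\beta^n}{n!}.
\]
We also need the function
\[
\omega(s)\coloneqq\frac{\dd^2}{\dd s^2}\big(e^{Es}Z_s\big)=\int(x-E)^2e^{-s(x-E)}\,\mu(\dd x),\qquad s>0 .
\]
As usual, $\sim$ means that the ratio of the two sides tends to one.

\begin{thm}\label{thm:all}
Let $\rho>0$ and $n\ge1$. As $t\to\infty$, the following holds.
\begin{enumerate}
\item If $I_n<\infty$, then $K_n(t)-c_nt\to d_n$.
\item If $I_{n-1}<\infty$ and $I_n=\infty$, then
\[
K_n(t)-c_nt\sim(-1)^{n+1}\rho^{n-1}\int_0^\infty\min(s,t)\,s^n\omega(s)\,\dd s .
\]
The integral tends to infinity and is $o(t)$.
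\item If $I_{n-1}=\infty$, then
\[
K_n(t)\sim(-1)^n\rho^{n-1}\int_0^t(t-s)\,s^n\omega(s)\,\dd s ,
\]
and $(-1)^nK_n(t)/t\to\infty$.
\end{enumerate}
In particular, $K_n(t)/t$ always converges in $[-\infty,\infty]$, and the limit is finite if and only if $I_{n-1}<\infty$.
\end{thm}

Write $[\lambda^k]$ for the coefficient of $\lambda^k$. Lagrange inversion gives $c_n=(n-1)!\,[\lambda^{n-1}]h(\lambda)^n$. Whenever the moments involved are finite,
\[
c_1=\rho,\quad c_2=2\rho I_1,\quad c_3=6\rho I_1^2-6\rho^2I_2,\qquad d_1=2I_1,\quad d_2=2I_1^2-6\rho I_2 ,
\]
and for $n\ge2$ the number $c_n$ is $(-1)^nn!\rho^{n-1}I_{n-1}$ plus a polynomial in $\rho,I_1,\dots,I_{n-2}$. The limits of $K_n(t)/t$ therefore determine $I_1,I_2,\dots$ recursively. For $\rho>0$, the cases $n=1,2$ contain \eqref{eq:HP} and add the error terms.

\begin{rem}
Theorem~\ref{thm:all} has relatives for unconditioned renewal counting processes. Smith \cite{Smith} showed that their cumulants are asymptotically affine under moment conditions, which parallels (i). The case $n=1$ of (ii) parallels Sgibnev's renewal theorem for infinite variance \cite{Sgi}. For regularly varying tails, fluctuations of the kind described in (iii) appear in \cite{GK}. We do not use these results.
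\end{rem}

Example~\ref{ex:half} shows that the assumption $\rho>0$ cannot be dropped from Theorem~\ref{thm:all}. Nevertheless, all inverse moments of an arbitrary measure can be obtained from weighted averages.

\begin{thm}\label{thm:moments}
For every $\mu$ and every $\gamma>0$,
\begin{equation}\label{eq:moments}
I_\gamma=\liminf_{t\to\infty}\frac1{\Gamma(\gamma)}\int_0^{t/2}s^{\gamma-1}\,\frac{Z_sZ_{t-s}-Z_{t/2}^2}{Z_t}\,\dd s .
\end{equation}
If $\rho>0$ or $I_\gamma=\infty$, the lower limit is a limit.
\end{thm}

\begin{rem}
Lower limits of convolution quotients were studied by Rudin \cite{Rudin} and by Foss and Korshunov \cite{FK}. The case $\rho=0$, $\gamma=1$ of \eqref{eq:moments} is essentially \cite[Lemma~4]{FK}.
\end{rem}

The lower limits above cannot be avoided by a better choice of formula. Let $\mathcal A$ be the set of absolutely continuous probability measures on $[0,1]$ for which all $I_\gamma$ are finite, equipped with the total variation norm.

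\begin{thm}\label{thm:nolimit}
Let $\gamma,c>0$, and let $\Psi_t:\mathcal A\to\R$, $t>0$, be continuous functions such that $\limsup_{t\to\infty}\Psi_t(\mu)\ge cI_\gamma(\mu)$ for all $\mu\in\mathcal A$. Then there is a $\mu\in\mathcal A$ with $\limsup_{t\to\infty}\Psi_t(\mu)=\infty$.

In particular, no family of continuous functions converges to $I_\gamma$ at every point of $\mathcal A$, and there is a $\mu\in\mathcal A$ with $\limsup_{t\to\infty}Q_t=\infty$.
\end{thm}

We now prove the four theorems. Until Section~\ref{sec:nolimit}, we translate $\mu$ so that $E=0$. Then $Z$ decreases from $1$ to $\rho$, and $\omega=Z''$ is decreasing.

\subsection{Proof of Theorems \ref{thm:second} and \ref{thm:moments}}
We abbreviate
\[
u_t(s)\coloneqq\frac{Z_sZ_{t-s}}{Z_t}=u_t(t-s),\qquad v(s)\coloneqq-\frac{Z_s'}{Z_s}.
\]
By Tonelli's theorem, for $\gamma>0$ and integers $j\ge0$,
\begin{equation}\label{eq:tonelli}
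\int_0^\infty s^{\gamma-1}(Z_s-\rho)\,\dd s=\Gamma(\gamma)I_\gamma,\quad \int_0^\infty s^j|Z_s'|\,\dd s=j!\,I_j,\quad \int_0^\infty s^{j+1}\omega(s)\,\dd s=(j+1)!\,I_j .
\end{equation}
The monotonicity properties of $u$ in the next lemma are from \cite[Prop.~2.4]{HP}.

\begin{lem}\label{lem:basic}
The function $v$ decreases to $0$. The quotient $u_t(s)$ is decreasing in $s\in[0,t/2]$, and for fixed $s$ it decreases to $Z_s$ as $t\to\infty$. In particular, $Z_s\le u_t(s)\le1$. Moreover, $u_t(t/2)\to\rho$.
\end{lem}

\begin{proof}
By H\"older's inequality $\log Z$ is convex. Hence $v$ decreases, and its limit is $-\lim t^{-1}\log Z_t=E=0$. The claims on $u_t(s)$ follow from
\begin{equation}\label{eq:uv}
u_t(s)=Z_s\exp\Big(\int_{t-s}^tv(r)\,\dd r\Big),\qquad \partial_s\log u_t(s)=v(t-s)-v(s).
\end{equation}
Finally, $\rho\le u_t(t/2)\le u_t(L)$ for $t\ge2L$. Let $t\to\infty$ and then $L\to\infty$.
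\end{proof}

As a consequence,
\begin{equation}\label{eq:K1lower}
K_1(t)=2\int_0^{t/2}u_t(s)\,\dd s\ge2\int_0^{t/2}Z_s\,\dd s .
\end{equation}
The right hand side tends to $2I_1$ if $\rho=0$, and to infinity if $\rho>0$.

The lower bounds on $Q_t$ come from writing $K_2$ as the integral of a nonnegative function. This positivity was used in \cite[\S3]{HP} to prove a concavity statement.

\begin{prop}\label{prop:lower}
If $\rho>0$ or $I_1=\infty$, then $\liminf_{t\to\infty}Q_t\ge I_1$. Otherwise,
\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}\Big(Q_t+\frac{I_1^2}{K_1(t)}\Big)\ge I_1 .
\end{equation}
\end{prop}

\begin{proof}
Since $Z_rZ_{s-r}Z_{t-s}/Z_t=u_t(s)u_s(r)$, we have
\[
\tfrac12K_2(t)=\int_0^tu_t(s)B_t(s)\,\dd s,\qquad B_t(s)\coloneqq\int_0^s\big(u_s(r)-u_t(r)\big)\,\dd r .
\]
The integrand of $B_t$ is nonnegative by Lemma~\ref{lem:basic}. Fix $L>0$ and let $t\ge4L$. For $s\ge L$ we keep only the interval $[s-L,s]$ and use $u_s(s-r)=u_s(r)\ge Z_r$, which gives
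\begin{equation}\label{eq:B}
B_t(s)\ge\int_0^L\big(Z_r-u_t(s-r)\big)\,\dd r .
\end{equation}
Set $J_L\coloneqq\int_0^L(Z_r-Z_L)\,\dd r$ and $U_L\coloneqq\int_0^{2L}Z_r\,\dd r$. By monotone convergence and \eqref{eq:tonelli}, $J_L\uparrow I_1$ as $L\to\infty$. If $s\in[2L,t-2L]$, then $u_t(s-r)\le u_t(L)$ in \eqref{eq:B}, and $u_t(L)\to Z_L$. Thus, as $t\to\infty$,
\begin{equation}\label{eq:bulk}
\int_{2L}^{t-2L}u_t(s)B_t(s)\,\dd s\ge\big(J_L+o(1)\big)\big(K_1(t)-2U_L+o(1)\big).
\end{equation}
If $\rho>0$ or $I_1=\infty$, then $K_1(t)\to\infty$ by \eqref{eq:K1lower}. Hence $\liminf Q_t\ge J_L$ for every $L$, which is the first claim.

Now let $\rho=0$ and $I_1<\infty$, so that $\int_0^\infty Z_s\,\dd s=I_1>0$. Here the two ends of $[0,t]$ contribute as well. Bounded convergence gives
\[
\lim_{t\to\infty}\int_0^{2L}u_t(s)B_t(s)\,\dd s=\int_0^{2L}Z_s^{*2}\,\dd s-\tfrac12U_L^2\eqqcolon A_L .
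\]
Substituting $s=t-a$ and using \eqref{eq:B} and the symmetry of $u_t$, we also obtain
\[
\liminf_{t\to\infty}\int_{t-2L}^tu_t(s)B_t(s)\,\dd s\ge\int_0^{2L}Z_a\int_0^L(Z_r-Z_{a+r})\,\dd r\,\dd a\eqqcolon A_L' .
\]
Both $A_L$ and $A'_L$ tend to $I_1^2/2$ as $L\to\infty$. We add these two contributions to \eqref{eq:bulk} and divide by $K_1(t)$, which is at least $I_1$ for large $t$. This yields
\[
\liminf_{t\to\infty}\Big(Q_t+\frac{I_1^2}{K_1(t)}\Big)\ge J_L-\frac{|I_1^2+A_L+A_L'-2J_LU_L|}{I_1}.
\]
The right hand side tends to $I_1$ as $L\to\infty$.
\end{proof}

For upper bounds in the absence of an atom, we select times along which dominated convergence applies.

\begin{lem}\label{lem:good}
Let $\rho=0$, $\gamma>0$ and $I_\gamma<\infty$. There are a sequence $\tau_j\to\infty$ and a function $\varphi\ge0$ with $\int_0^\infty s^{\gamma-1}\varphi(s)\,\dd s<\infty$ such that
\[
Z_se^{sv(\tau_j)}\le\varphi(s)\qquad\text{for all $j$ and all }s\in[0,\tau_j].
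\]
\end{lem}

\begin{proof}
If $\tau_jv(\tau_j)\le C$ along some sequence $\tau_j\to\infty$, take $\varphi=e^CZ$. Otherwise $sv(s)\to\infty$. Let $N\coloneqq\gamma+1$ and
\[
f(s)\coloneqq C-\log Z_s-N\log(1+s).
\]
Then $f'(s)=v(s)-N/(1+s)$ is positive for large $s$, so we can choose $C$ such that $f\ge1$ on $[0,\infty)$. As $f(s)/s\to0$, there is a smallest $\tau_j$ with $f(\tau_j)=\tau_j/j$. It satisfies $\tau_j\ge j$ and $f'(\tau_j)\le1/j$, and $f(s)\ge s/j$ on $[0,\tau_j]$. On this interval we thus have
\[
sv(\tau_j)\le s/j+N\le f(s)+N .
\]
This is the claim with $\varphi(s)=e^{C+N}(1+s)^{-N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
By Lemma~\ref{lem:basic}, $u_t(s)-u_t(t/2)$ is nonnegative on $[0,t/2]$ and converges pointwise to $Z_s-\rho$. Fatou's lemma and \eqref{eq:tonelli} show that the lower limit in \eqref{eq:moments} is at least $I_\gamma$. This settles the case $I_\gamma=\infty$, so let $I_\gamma<\infty$. If $\rho>0$, then for $s\le t/2$
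\[
u_t(s)-u_t(t/2)\le(Z_s-Z_{t/2})\frac{Z_{t/2}}{Z_t}\le\frac{Z_s-\rho}{\rho},
\]
and dominated convergence applies. If $\rho=0$, then \eqref{eq:uv} and Lemma~\ref{lem:good} give $u_{2\tau_j}(s)\le\varphi(s)$ for $s\le\tau_j$, so dominated convergence applies along $t=2\tau_j$.
\end{proof}

The first part of the next statement can also be deduced from \cite[Lemma~2]{FK}, and the second is a standard property of subexponential densities, cf.\ \cite{CNW}. We include the short proofs.

\begin{prop}\label{prop:gamma}
Let $\rho=0$ and $I_1<\infty$. There is a sequence $t\to\infty$ along which $M_k(t)\to(k+1)!\,I_1^k$ for all $k$. If \eqref{eq:subexp} holds, this is true along every sequence $t\to\infty$.
\end{prop}

\begin{proof}
Write $a_k\coloneqq M_k/k!$, and take $\tau_j,\varphi$ from Lemma~\ref{lem:good} with $\gamma=1$. Fix $N$, and let $1\le k<N$ and $t=N\tau_j$. Singling out the largest of the $k+1$ variables of the convolution, we have
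\[
a_k(t)=(k+1)\int_{(0,\infty)^k}\one_{\{s_1,\dots,s_k\le s_0\}}\frac{Z_{s_0}}{Z_t}\prod_{i=1}^kZ_{s_i}\,\dd s_1\cdots\dd s_k,\qquad s_0\coloneqq t-\sum_{i=1}^ks_i .
\]
The integrand converges pointwise to $\prod_iZ_{s_i}$. Where it is nonzero, we have $s_0\ge\tau_j$ and $Z_{s_0}/Z_t\le\prod_{i=1}^ke^{s_iv(s_0)}$. The function $s\mapsto Z_se^{sv(s_0)}$ decreases on $[0,s_0]$, and $s_i/N\le\tau_j$. Therefore
\[
Z_{s_i}e^{s_iv(s_0)}\le Z_{s_i/N}\,e^{(s_i/N)v(s_0)}\le\varphi(s_i/N).
\]
By dominated convergence, $a_k(N\tau_j)\to\ell_k\coloneqq(k+1)I_1^k$ for all $k<N$. Choosing $j$ sufficiently large for each $N$ gives the required sequence.

Now assume \eqref{eq:subexp}, that is, $a_1(t)\to\ell_1$. Suppose that $a_k(t)\to\ell_k$. We have
\[
a_{k+1}(t)-\ell_ka_1(t)=\int_0^tu_t(s)\big(a_k(s)-\ell_k\big)\,\dd s .
\]
The part of this integral over $[L,t]$ is at most $a_1(t)\sup_{s\ge L}|a_k(s)-\ell_k|$ in modulus. Letting $t\to\infty$ and then $L\to\infty$, we see that the integral tends to $\int_0^\infty Z_s(a_k(s)-\ell_k)\,\dd s=I_1^{k+1}-\ell_kI_1$. Thus $a_{k+1}(t)\to\ell_kI_1+I_1^{k+1}=\ell_{k+1}$.
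\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
If $I_1=\infty$, apply Proposition~\ref{prop:lower}. The case $\rho>0$, $I_1<\infty$ is \eqref{eq:HP}, and it also follows from Theorem~\ref{thm:all}, which is proved independently below.

Let $\rho=0$ and $I_1<\infty$. By \eqref{eq:K1lower} and \eqref{eq:lower}, $\liminf Q_t\ge I_1/2$. Along the sequence from Proposition~\ref{prop:gamma},
\[
Q_t\to\frac{6I_1^2-4I_1^2}{4I_1}=\frac{I_1}2 ,
\]
and under \eqref{eq:subexp} this holds along every sequence. Conversely, if $Q_t$ converges, its limit is $I_1/2$. Then \eqref{eq:lower} gives $\limsup K_1(t)\le2I_1$, which together with \eqref{eq:K1lower} is \eqref{eq:subexp}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}\,(i) and (ii)}
In this subsection and the next, $\rho>0$, and $C$ denotes constants that depend only on $n$ and $\mu$. The finite signed measure
\[
\eta(\dd s)\coloneqq\rho^{-1}\big(\delta_0(\dd s)+Z_s'\,\dd s\big)
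\]
on $[0,\infty)$ has total mass one, and $Z_t=\rho\,\eta([0,t])$. Convolving this identity $k+1$ times gives $M_k(t)=(\rho t)^kb_k(t)/b_0(t)$, where
\[
b_k(t)\coloneqq\int_{[0,t]}(1-s/t)^k\,\eta^{*(k+1)}(\dd s).
\]
With $b=(b_0,\dots,b_n)$, it follows that
\begin{equation}\label{eq:Kb}
K_n(t)=(\rho t)^n\mathcal K(b(t)),\qquad \mathcal K(b)\coloneqq\partial_z^n\log\Big(\sum_{k=0}^nb_k\frac{z^k}{k!}\Big)\Big|_{z=0}.
\end{equation}
The function $\mathcal K$ is smooth near $(1,\dots,1)$, and
\begin{equation}\label{eq:dK}
\frac{\partial\mathcal K}{\partial b_k}(1,\dots,1)=\partial_z^n\Big(e^{-z}\frac{z^k}{k!}\Big)\Big|_{z=0}=(-1)^{n-k}\binom nk .
\end{equation}
We compare $b(t)$ with the vector $\hat b(t)$ given by
\[
\hat b_k(t)\coloneqq\sum_{j=0}^k\binom kj\frac{p_{k,j}}{t^j},\qquad p_{k,j}\coloneqq j!\,[\lambda^j]\big(h(\lambda)/\rho\big)^{k+1},
\]
which tends to $(1,\dots,1)$. By \eqref{eq:tonelli} and the multinomial theorem,
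\begin{equation}\label{eq:pkj}
p_{k,j}=\int(-s)^j\,\eta^{*(k+1)}(\dd s)\qquad\text{if }I_j<\infty,
\end{equation}
and in this case $|\eta|^{*(k+1)}$ has a finite $j$-th moment.

\begin{lem}\label{lem:lagrange}
For all $t>0$, we have $(\rho t)^n\mathcal K(\hat b(t))=c_nt+d_n$.
\end{lem}

\begin{proof}
The Lagrange inversion formula \cite[Thm.~A.2]{FS} states that
\[
(k+1)[\beta^{k+1}]\phi(F(\beta))=[\lambda^k]\phi'(\lambda)h(\lambda)^{k+1}
\]
for every formal power series $\phi$. With $\phi(\lambda)=e^{t\lambda}/t$, it gives
\[
[\beta^k]F'(\beta)e^{tF(\beta)}=[\lambda^k]e^{t\lambda}h(\lambda)^{k+1}=\rho\,\frac{(\rho t)^k}{k!}\,\hat b_k(t).
\]
Hence $\log\sum_k\hat b_k(t)(\rho t\beta)^k/k!=tF(\beta)+\log(F'(\beta)/\rho)$. Now compare the coefficients of $\beta^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}\,(i)]
By \eqref{eq:pkj}, for $k\le n$,
\[
|\hat b_k(t)-b_k(t)|=\Big|\int_{(t,\infty)}(1-s/t)^k\,\eta^{*(k+1)}(\dd s)\Big|\le t^{-n}\int_{(t,\infty)}s^n\,|\eta|^{*(k+1)}(\dd s)=o(t^{-n}).
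\]
The claim follows from \eqref{eq:Kb}, Lemma~\ref{lem:lagrange} and the smoothness of $\mathcal K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}\,(ii)]
Let
\[
T(t)\coloneqq\int s^{n-1}\min(s,t)\,|\eta|(\dd s).
\]
Since $I_{n-1}<\infty=I_n$, we have $T(t)\to\infty$ and $T(t)=o(t)$. For $0\le k\le n$ and $y\ge0$, define
\[
f_k(y)\coloneqq(1-y)^k\one_{\{y\le1\}}-\sum_{j=0}^{n-1}\binom kj(-y)^j=(-y)^n\one_{\{k=n\}}-(1-y)^k\one_{\{y>1\}} .
\]
Applying \eqref{eq:pkj} for $j\le n-1$, we find
\begin{equation}\label{eq:bdiff}
b_k(t)-\hat b_k(t)=\int f_k(s/t)\,\eta^{*(k+1)}(\dd s)+O(t^{-n}).
\end{equation}
We have $|f_k(y)|\le Cy^{n-1}\min(1,y)$. For $k\ge1$, the function $f_k$ is moreover continuous and piecewise $C^1$, with $|f_k'(y)|\le Cy^{n-1}$. If $y_0\ge y_1,\dots,y_k\ge0$, it follows that
\[
\Big|f_k\Big(\sum_{i=0}^ky_i\Big)-\sum_{i=0}^kf_k(y_i)\Big|\le Cy_0^{n-1}\sum_{i=1}^k\min(1,y_i).
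\]
Indeed, this is trivial for $k=0$. If $y_i>1$ for some $i\ge1$, the bound on $f_k$ suffices. Otherwise, use the bound on $f_k'$ for $f_k(\sum_iy_i)-f_k(y_0)$ and the bound on $f_k$ for the remaining terms.

We set $y_i=s_i/t$, integrate against $\eta^{\otimes(k+1)}$ and use symmetry in the variables. As $\eta$ has mass one, the integral in \eqref{eq:bdiff} differs from $(k+1)\int f_k(s/t)\,\eta(\dd s)$ by at most
\[
Ct^{-n}\int\min(s,t)\Big(\int_{[s,\infty)}r^{n-1}\,|\eta|(\dd r)\Big)|\eta|(\dd s).
\]
This is $o(t^{-n}T(t))$, because the inner integral is bounded and tends to zero as $s\to\infty$, while $T(t)\to\infty$. Consequently,
\[
b_k(t)-\hat b_k(t)=(k+1)\int f_k(s/t)\,\eta(\dd s)+o\big(t^{-n}T(t)\big)=O\big(t^{-n}T(t)\big).
\]
Both $b(t)$ and $\hat b(t)$ tend to $(1,\dots,1)$. The mean value theorem, \eqref{eq:Kb}, \eqref{eq:dK} and Lemma~\ref{lem:lagrange} therefore give
\[
K_n(t)-c_nt=(\rho t)^n\int g(s/t)\,\eta(\dd s)+o(T(t)),\qquad g\coloneqq\sum_{k=0}^n(-1)^{n-k}\binom nk(k+1)f_k .
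\]
Evaluating $\sum_k(-1)^{n-k}\binom nk(k+1)x^k=\frac{\dd}{\dd x}\big(x(x-1)^n\big)$ at $x=1-y$, we obtain
\[
(-1)^ng(y)=(n+1)y^n\one_{\{y\le1\}}+ny^{n-1}\one_{\{y>1\}} .
\]
Thus $(-t)^ng(s/t)=\partial_s\big(s^n\min(s,t)\big)$ for $s\ne t$. Since $-Z_s'=\int_s^\infty\omega(r)\,\dd r$, Tonelli's theorem yields
\[
(\rho t)^n\int g(s/t)\,\eta(\dd s)=(-1)^{n+1}\rho^{n-1}\int_0^\infty s^n\min(s,t)\,\omega(s)\,\dd s .
\]
By the formula for $g$, the modulus of the left hand side lies between $n\rho^nT(t)$ and $(n+1)\rho^nT(t)$. This proves all claims in (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}\,(iii)}
Here $n\ge2$, and all of $I_1,I_2,\dots$ may be infinite, so the expansion above is not available. We instead expand $K_n$ in terms of
\[
q\coloneqq(\log Z)''\ge0 .
\]
The idea comes from the proof of \cite[Thm.~4.1]{HP}, where products of $Z$ are written as the probability that given points avoid a Poisson family of intervals $(a,b)$ with intensity $q(b-a)$; see also \cite{Kendall}. We will show that $K_n$ is dominated by the contribution of a single interval covering all $n$ points. The other contributions are controlled by the following observation.

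\begin{lem}\label{lem:holder}
Let $\nu$ be a finite measure on $[0,\infty)$, and let $\nu_t\le\nu$ be measures with finite moments $m_j(t)=\int s^j\,\nu_t(\dd s)$. Suppose that $m_N(t)\to\infty$ as $t\to\infty$, for some integer $N\ge1$. Then $m_{N-1}=o(m_N)$. Moreover, $m_{g_1}\cdots m_{g_r}=o(m_N)$ whenever $r\ge2$ and $g_1,\dots,g_r\ge1$ have sum $N$.
\end{lem}

\begin{proof}
The function $m_0$ is bounded. For $0<g<N$ and $L>0$, H\"older's inequality gives
\[
m_g\le L^g\nu([0,L])+\nu((L,\infty))^{1-g/N}m_N^{g/N}.
\]
Hence $m_g=o(m_N^{g/N})$, and both claims follow.
\end{proof}

Let $\Delta_t\coloneqq\{0<t_1<\dots<t_n<t\}$, and put $t_0\coloneqq0$, $t_{n+1}\coloneqq t$. On $\Delta_t$ we define
\[
w_{ij}\coloneqq\int_{t_{i-1}}^{t_i}\dd a\int_{t_j}^{t_{j+1}}\dd b\;q(b-a),\qquad1\le i<j\le n .
\]

\begin{prop}\label{prop:ursell}
There is an entire function $\mathcal U$ of $w=(w_{ij})_{i<j}$, depending only on $n$, such that
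\begin{equation}\label{eq:ursell}
K_n(t)=n!\int_{\Delta_t}\mathcal U(w)\prod_{i=1}^nu_t(t_i)\,\dd t_1\cdots\dd t_n .
\end{equation}
For each $k\in\{1,\dots,n-1\}$, every monomial in the Taylor series of $\mathcal U$ contains a variable $w_{ij}$ with $i\le k<j$. The linear part of $\mathcal U$ is $(-1)^nw_{1n}$.
\end{prop}

\begin{proof}
For $S=\{i_1<\dots<i_k\}\subset\{1,\dots,n\}$, let $P_S\coloneqq Z_{t_{i_1}}Z_{t_{i_2}-t_{i_1}}\cdots Z_{t-t_{i_k}}/Z_t$, with $P_\emptyset\coloneqq1$, and let $z^S\coloneqq\prod_{i\in S}z_i$. The moment-cumulant formula reads
\[
K_n=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{S\in\pi}M_{|S|},
\]
where $\pi$ runs over the partitions of $\{1,\dots,n\}$. We write each $M_{|S|}$ as the integral of a symmetric function over $[0,t]^S$. The resulting integrand on $[0,t]^n$ is symmetric, so $K_n(t)$ is $n!$ times the integral over $\Delta_t$ of
\[
\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{S\in\pi}P_S=[z_1\cdots z_n]\log\sum_SP_Sz^S .
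\]
For $0<r<s<t$, integrating $q=(\log Z)''$ twice gives
\[
R(r,s)\coloneqq\frac{Z_{s-r}Z_t}{Z_sZ_{t-r}}=\exp\Big(\int_0^r\dd a\int_s^t\dd b\;q(b-a)\Big).
\]
By telescoping, $P_S=\prod_{i\in S}u_t(t_i)\prod_{l=1}^{k-1}R(t_{i_l},t_{i_{l+1}})$. Here $\log R(t_{i_l},t_{i_{l+1}})$ is the sum of all $w_{ij}$ with $i\le i_l$ and $j\ge i_{l+1}$. The number of consecutive pairs of $S$ inside $[i,j]$ is $(|S\cap[i,j]|-1)_+$. Therefore
\[
P_S=W_S(w)\prod_{i\in S}u_t(t_i),\qquad W_S(w)\coloneqq\exp\Big(\sum_{i<j}w_{ij}\big(|S\cap[i,j]|-1\big)_+\Big).
\]
This proves \eqref{eq:ursell} with $\mathcal U(w)\coloneqq[z_1\cdots z_n]\log\sum_SW_S(w)z^S$. This function is a polynomial in the $W_S$, and hence entire.

Fix $k$, and suppose that $w_{ij}=0$ whenever $i\le k<j$. Then $W_S=W_{S\cap[1,k]}W_{S\cap[k+1,n]}$. The logarithm thus splits into a function of $z_1,\dots,z_k$ and a function of $z_{k+1},\dots,z_n$, so $\mathcal U(w)=0$. This proves the claim about monomials. It leaves $w_{1n}$ as the only possible monomial of degree at most one, and its coefficient is
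\[
[z_1\cdots z_n]\frac{\sum_S(|S|-1)_+z^S}{\prod_i(1+z_i)}=\sum_{k=0}^n(-1)^{n-k}\binom nk(k-1)_+=(-1)^n .
\]
In the last step we used $(k-1)_+=k-1+\one_{\{k=0\}}$ and $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}\,(iii)]
Let $\nu(\dd s)\coloneqq s\,\omega(s)\,\dd s$ and
\[
m_j(t)\coloneqq\int_0^ts^j\,\nu(\dd s),\qquad A(t)\coloneqq\int_0^t(t-s)s^n\omega(s)\,\dd s .
\]
By \eqref{eq:tonelli}, $\nu$ has mass $1-\rho$ and $m_{n-1}(t)\to\infty$. So Lemma~\ref{lem:holder} applies with $N=n-1$. Since $\omega$ decreases, $m_{n-1}(t)\le2^{n+1}m_{n-1}(t/2)$, and hence
\begin{equation}\label{eq:A}
2^{-n-2}\,t\,m_{n-1}(t)\le\tfrac t2\,m_{n-1}(t/2)\le A(t)\le t\,m_{n-1}(t).
\end{equation}
In particular, $A(t)/t\to\infty$.

The Cauchy--Schwarz inequality gives $(Z')^2\le(Z-\rho)\omega$. As $q=\omega/Z-(Z'/Z)^2$, this implies $\rho\,\omega/Z^2\le q\le\omega/\rho$, and so $q(s)\sim\omega(s)/\rho$ as $s\to\infty$. Together with $A(t)/t\to\infty$, we obtain
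\begin{equation}\label{eq:mainterm}
n!\int_{\Delta_t}w_{1n}=\int_{0<a<b<t}(b-a)^nq(b-a)\,\dd a\,\dd b=\int_0^t(t-s)s^nq(s)\,\dd s\sim\frac{A(t)}\rho .
\end{equation}
Substituting $s=b-a$ in the definition of $w_{ij}$, we also find
\begin{equation}\label{eq:wbound}
0\le w_{ij}\le\int_{t_j-t_i}^tsq(s)\,\dd s\le\rho^{-1}\nu([t_j-t_i,t])\le\rho^{-1}.
\end{equation}

Consider a monomial of $\mathcal U$ that does not contain $w_{1n}$. Start with $k_0=1$. As long as $k_{l-1}<n$, choose a variable $w_{ij}$ of the monomial with $i\le k_{l-1}<j$, and set $k_l\coloneqq j$. This yields $1=k_0<\dots<k_r=n$ with $r\ge2$, and $r$ distinct variables of the monomial. By \eqref{eq:wbound}, the $l$-th of them is at most $\rho^{-1}\nu([t_{k_l}-t_{k_{l-1}},t])$. Every other nonlinear monomial is divisible by some $w_{1n}w_{ij}$. The Taylor series of $\mathcal U$ converges absolutely when all variables equal $1/\rho$, and $\rho\le u_t\le1$. We conclude that
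\begin{equation}\label{eq:error}
\Big|\mathcal U(w)\prod_{i=1}^nu_t(t_i)-(-\rho)^nw_{1n}\Big|\le C\theta\,w_{1n}+C\Sigma ,
\end{equation}
where
\[
\theta\coloneqq\sum_{i=1}^n\big(u_t(t_i)-\rho\big)+\sum_{i<j}w_{ij},\qquad \Sigma\coloneqq\sum_{r\ge2}\ \sum_{1=k_0<\dots<k_r=n}\ \prod_{l=1}^r\nu([t_{k_l}-t_{k_{l-1}},t]).
\]
By \eqref{eq:ursell} and \eqref{eq:mainterm}, it remains to show that the integral of the right hand side of \eqref{eq:error} over $\Delta_t$ is $o(A(t))$.

For $\Sigma$, we integrate in $t_1\in(0,t)$ and the gaps $t_{i+1}-t_i$. Different factors of a product depend on disjoint sets of gaps, and
\[
\int_{(0,\infty)^g}\nu([y_1+\dots+y_g,t])\,\dd y=\frac{m_g(t)}{g!}.
\]
With $g_l\coloneqq k_l-k_{l-1}$, each term of $\Sigma$ thus has integral at most $t\prod_lm_{g_l}(t)$. This is $o(A(t))$ by Lemma~\ref{lem:holder} and \eqref{eq:A}.

For $\theta w_{1n}$, fix $L>0$, and let $\Delta_t'\subset\Delta_t$ be the set on which $t_{i+1}-t_i<L$ for some $i\in\{0,\dots,n\}$. We have $\theta\le C$ everywhere, and outside of $\Delta_t'$
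\[
\theta\le\varepsilon_L\coloneqq n\big(Z_L^2/\rho-\rho\big)+n^2\rho^{-1}\nu([L,\infty)).
\]
Given $0<a<b<t$, the points of $\Delta_t'$ with $a<t_1$ and $t_n<b$ form a set of volume at most $(n+1)L(b-a)^{n-1}$. Hence
\[
\int_{\Delta_t'}w_{1n}\le(n+1)Lt\int_0^ts^{n-1}q(s)\,\dd s\le CLt\,m_{n-2}(t)=o(A(t)),
\]
again by Lemma~\ref{lem:holder}. With \eqref{eq:mainterm} we obtain $\limsup_{t\to\infty}A(t)^{-1}\int_{\Delta_t}\theta w_{1n}\le C\varepsilon_L$. Since $\varepsilon_L\to0$ as $L\to\infty$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nolimit}}\label{sec:nolimit}
We use a gliding hump argument. It rests on the fact that an arbitrarily small mass can move the bottom of the support.

\begin{proof}[Proof of Theorem \ref{thm:nolimit}]
We construct weights $a_k>0$ and measures $\mu_k$ recursively, starting from $a_1=1$ and $\mu_0=0$. Given $a_k$, choose $\delta_k\in(0,2^{-k}]$ with $ca_k\delta_k^{-\gamma}>k$. Let $\pi_k$ be a probability measure with a density in $C^\infty(\R)$ and with support $[2^{-k},2^{-k}+\delta_k]$, and put
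\[
\mu_k\coloneqq(1-a_k)\mu_{k-1}+a_k\pi_k .
\]
The support of $\mu_k$ begins at $2^{-k}$, where its density vanishes to infinite order. Hence $\mu_k\in\mathcal A$, and $cI_\gamma(\mu_k)\ge ca_k\delta_k^{-\gamma}>k$. By assumption, there are $t_k\ge k$ and $\varepsilon_k>0$ such that $\Psi_{t_k}>k$ on the ball of radius $\varepsilon_k$ around $\mu_k$ in $\mathcal A$. We continue with
\[
a_{k+1}\coloneqq\min\big(a_k/2,\ \varepsilon_k/8,\ 2^{-k^2}\big).
\]
Since $\|\mu_{k+1}-\mu_k\|\le2a_{k+1}$, the sequence converges to a probability measure $\mu$ with $\|\mu-\mu_k\|\le4a_{k+1}<\varepsilon_k$. It has the form $\mu=\sum_k\tilde a_k\pi_k$, where $\tilde a_k=a_k\prod_{j>k}(1-a_j)\in(0,a_k]$. Thus $\mu$ is absolutely continuous, $\inf\supp\mu=0$, and $I_{\gamma'}(\mu)\le\sum_ka_k2^{k\gamma'}<\infty$ for all $\gamma'$. So $\mu\in\mathcal A$, and $\Psi_{t_k}(\mu)>k$ for all $k$.

For the last claim, note that on $\mathcal A$ the map $\mu\mapsto Z_s$ is $1$-Lipschitz and bounded below by $e^{-s}$. Hence $Q_t$ is continuous on $\mathcal A$. By Theorem~\ref{thm:second}, it satisfies the assumption with $\gamma=1$ and $c=1/2$.
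\end{proof}

\section{Application to Rank-One Perturbation Theory}\label{sec:pert}

We use the setting of \cite[\S3]{HP}. Let $H$ be a lower bounded selfadjoint operator, let $\mu$ be its spectral measure in a unit vector $\psi$, and assume that $\inf\sigma(H)=E$. For $\alpha\in\R$, let
\[
H_\alpha\coloneqq H+\alpha\langle\psi,\cdot\,\rangle\psi,\qquad E_\alpha\coloneqq\inf\sigma(H_\alpha),\qquad E_{\alpha,t}\coloneqq-\frac1t\log\langle\psi,e^{-tH_\alpha}\psi\rangle .
\]
The Dyson series $\langle\psi,e^{-tH_\alpha}\psi\rangle=\sum_{k\ge0}(-\alpha)^kZ_t^{*(k+1)}$ shows that
\begin{equation}\label{eq:dyson}
\partial_\alpha^nE_{\alpha,t}\big|_{\alpha=0}=(-1)^{n+1}\frac{K_n(t)}t .
\end{equation}
In \cite{HP}, the formulas \eqref{eq:HP} are matched in this way with the first two coefficients of formal perturbation theory. We now identify all the limits with one-sided derivatives of the true ground state energy. No spectral gap is required.

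\begin{thm}\label{thm:pert}
If $\rho>0$, then $\alpha\mapsto E_\alpha$ is smooth on $(-\infty,0)$, and for every $n\ge1$
\[
\lim_{t\to\infty}\partial_\alpha^nE_{\alpha,t}\big|_{\alpha=0}=\lim_{\alpha\uparrow0}\partial_\alpha^nE_\alpha=
\begin{cases}(-1)^{n+1}c_n&\text{if }I_{n-1}<\infty,\\-\infty&\text{if }I_{n-1}=\infty.\end{cases}
\]
\end{thm}

\begin{proof}
The first limit is given by \eqref{eq:dyson} and Theorem~\ref{thm:all}. For the second, let $E=0$, and for $\lambda>0$ put $G(\lambda)\coloneqq\int(x+\lambda)^{-1}\mu(\dd x)$ and $\Phi\coloneqq1/G$. Then $\Phi$ is a smooth bijection of $(0,\infty)$ with $\Phi'>0$. For $\beta>0$, the operator $H_{-\beta}+\lambda$ fails to be invertible exactly if $\beta G(\lambda)=1$. Hence $E_{-\beta}=-\Lambda(\beta)$, where $\Lambda\coloneqq\Phi^{-1}$.

The reciprocal of a nonzero Stieltjes function such as $G$ is a Bernstein function \cite[Thm.~7.3]{SSV}. Thus $\Phi'(\lambda)=\int e^{-\lambda s}\,\nu(\dd s)$ for some measure $\nu$ on $[0,\infty)$. The function $\tilde h(\lambda)\coloneqq\lambda G(\lambda)$ takes values in $[\rho,1]$ and satisfies
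\[
\tilde h(\lambda)=1+\int_0^\infty e^{-\lambda s}Z_s'\,\dd s,\qquad \frac1{\tilde h(\lambda)}=\frac{\Phi(\lambda)}\lambda=\int_0^1\int e^{-\lambda rs}\,\nu(\dd s)\,\dd r .
\]
Letting $\lambda\downarrow0$, we see that $\nu$ has mass $1/\rho$. The derivatives of $\tilde h$ up to order $n-1$ are bounded near zero if and only if those of $1/\tilde h$ are. By \eqref{eq:tonelli}, this means that $I_{n-1}<\infty$ if and only if $\int s^{n-1}\,\nu(\dd s)<\infty$.

If both are finite, then $\Phi\in C^n([0,\infty))$ with $\Phi'(0)=1/\rho$, and hence $\Lambda\in C^n([0,\infty))$. Moreover, the Taylor expansion of $\tilde h$ at zero agrees with $h$ up to order $n-1$. Comparing coefficients in $\Lambda(\beta)=\beta\tilde h(\Lambda(\beta))$ gives $\Lambda^{(n)}(0)=c_n$.

If both are infinite, then $n\ge2$. By induction, $\Lambda^{(n)}\circ\Phi$ equals $-\Phi^{(n)}/(\Phi')^{n+1}$ plus a linear combination of terms
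\[
(\Phi')^{-n-r}\prod_{l=1}^r\Phi^{(g_l+1)},\qquad r\ge2,\quad g_l\ge1,\quad g_1+\dots+g_r=n-1 .
\]
As $\lambda\downarrow0$, we have $\Phi'\to1/\rho$ and $(-1)^{n-1}\Phi^{(n)}\to\infty$. Lemma~\ref{lem:holder}, applied to the measures $e^{-\lambda s}\nu(\dd s)$, shows that the displayed terms are $o(|\Phi^{(n)}|)$. Hence $(-1)^n\Lambda^{(n)}(\beta)\to\infty$ as $\beta\downarrow0$. In both cases the claim follows from $\partial_\alpha^nE_\alpha=(-1)^{n+1}\Lambda^{(n)}(-\alpha)$.
\end{proof}

\begin{ex}\label{ex:half}
Theorems \ref{thm:all} and \ref{thm:pert} both fail without an atom. Let $\mu(\dd x)=(\pi x)^{-1/2}e^{-x}\one_{\{x>0\}}\dd x$, so that $Z_t=(1+t)^{-1/2}$, $\rho=0$ and $I_1=\infty$. Rescaling the convolution and using the Dirichlet integral, we find $M_k(t)\sim k!\,\pi^{(k+1)/2}t^{k/2}/\Gamma(\frac{k+1}2)$. Therefore
\[
K_2(t)\sim\pi(4-\pi)\,t,\qquad K_3(t)\sim2\pi^2(\pi-3)\,t^{3/2}.
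\]
In contrast to Theorem~\ref{thm:all}\,(iii), $K_2(t)/t$ stays bounded and $K_3(t)/t\to+\infty$. Dilating $\mu$ produces every positive value of $\lim K_2(t)/t$, so this limit is not determined by $\rho,I_1,I_2,\dots$. Finally, $G(\lambda)\sim\sqrt{\pi/\lambda}$ gives $E_\alpha\sim-\pi\alpha^2$ as $\alpha\uparrow0$, whereas $\partial_\alpha^2E_{\alpha,t}|_{\alpha=0}$ tends to $-\pi(4-\pi)\neq-2\pi$.
\end{ex}

\section{Application to Renewal Theory}\label{sec:renewal}

Assume that $\mu$ has a finite mean $m$ and is not a Dirac measure. By \cite[Thm.~4.1]{HP}, there is a $\{0,1\}$-valued alternating renewal process $X$ with the following properties; its law $\mathbf P$ is called the renewal transform of $\mu$. The periods spent in state $0$ are exponential with rate $m-E$, and those spent in state $1$ are copies of a possibly infinite random variable $a_1$. One has $\mathbf P(X_t=0)=e^{Et}Z_t$, and $\mathbf P_t\coloneqq\mathbf P(\,\cdot\,|X_t=0)$ satisfies
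\[
\mathbf P_t(X_{t_1}=\dots=X_{t_k}=0)=\frac{Z_{t_1}Z_{t_2-t_1}\cdots Z_{t-t_k}}{Z_t},\qquad0\le t_1\le\dots\le t_k\le t .
\]
Hence $M_k(t)$ and $K_n(t)$ are the moments and cumulants of $D_t\coloneqq\int_0^t(1-X_s)\,\dd s$ under $\mathbf P_t$. Writing $\mathbf E_t$ and $\mathbf V_t$ for mean and variance under $\mathbf P_t$, we have $2Q_t=\mathbf V_t[D_t]/\mathbf E_t[D_t]$. The limit of this ratio was found in \cite[Thm.~4.5]{HP} when $\mathbf E[a_1^2]<\infty$. We can now treat all cases.

\begin{cor}\leavevmode
\begin{enumerate}
\item If $\mathbf E[a_1]<\infty$, then, whether or not $\mathbf E[a_1^2]$ is finite,
\[
\lim_{t\to\infty}\frac{\mathbf V_t[D_t]}{\mathbf E_t[D_t]}=\frac{(m-E)\mathbf E[a_1^2]}{(1+(m-E)\mathbf E[a_1])^2}.
\]
\item If $a_1<\infty$ almost surely and $\mathbf E[a_1]=\infty$, then $\mathbf V_t[D_t]/\mathbf E_t[D_t]\to\infty$.
\item If $\mathbf P(a_1=\infty)>0$, then $\liminf_{t\to\infty}\mathbf V_t[D_t]/\mathbf E_t[D_t]=\mathbf E[D_\infty]<\infty$. Along some sequence $t\to\infty$, the law of $D_t$ under $\mathbf P_t$ converges to that of the sum of two independent exponential variables, each with mean $\mathbf E[D_\infty]$.
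\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Cor.~4.3]{HP}, the three cases are, in order: $\rho>0$; $\rho=0$ and $I_1=\infty$; $\rho=0$ and $I_1<\infty$. In the first case, \cite[Thm.~4.5]{HP} shows that the right hand side in (i) is finite exactly if $I_1$ is, and that it then equals $2I_1$. In the third case, $\mathbf E[D_\infty]=\int_0^\infty e^{Et}Z_t\,\dd t=I_1$. The claims on the ratio now follow from Theorem~\ref{thm:second}. The convergence in law follows from Proposition~\ref{prop:gamma} by the method of moments, since $(k+1)!\,I_1^k$ are the moments of the stated sum.
\end{proof}

Part (iii) accounts for the factor $1/2$ in Theorem~\ref{thm:second}: the limit law has mean $2I_1$ and variance $2I_1^2$, so its ratio of variance to mean is $I_1$, compared with $2I_1$ in case (i).

\end{document}
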